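\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\usepackage{amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Maximal nonconvexity of the relative entropy for Markov dynamics:\\ A Dirichlet form approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relative entropy with respect to the steady state of a master equation need not be convex in time, so the nonadiabatic entropy production rate can increase during relaxation. We determine by how much. Near the steady state of any system with $n$ states the rate never grows by more than a factor $n-1$, and the largest possible factor is asymptotically $n/2$. This factor is approached by a ring with two slow states, and it is also the largest by which the Donsker--Varadhan functional (dynamical activity) can grow. Violations of convexity are in general neither short-lived nor fine-tuned: for open sets of generators and almost all initial conditions, growth by a factor of order $n$ recurs forever. The dynamical activity of these systems also increases at arbitrarily late times, which refutes the long-time monotonicity suggested by Maes, Neto\v{c}n\'y and Wynants. Finally, we decide the conjecture of Polettini and Esposito that nonconvexity requires separated time scales. It holds for three states, with the sharp threshold $5+2\sqrt6$ on the ratio of decay rates, and it fails for six or more.
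\end{abstract}

\maketitle

\section{Introduction}

Close to equilibrium a relaxing system dissipates less and less as time goes on. This is the dynamical content of the minimum entropy production principle \cite{jiuli}, and it is natural to ask how much of it survives when the final state carries currents. The total entropy production is of little help there, since it includes the cost of sustaining the currents. The better candidate is its nonadiabatic part, which measures relaxation alone \cite{hatano,esposito}.

We consider a master equation $\dot p=Wp$ on $n$ states, with irreducible rates $w_{ij}$ for jumps from $j$ to $i$ and steady state $p^*$. The relative entropy and the nonadiabatic entropy production rate are
\be
H(t)=\sum_i p_i(t)\ln\frac{p_i(t)}{p_i^*},\qquad \sigma(t)=-\dot H(t).
\ee
One always has $\sigma\ge0$ \cite{schnak}. A minimum principle would require $\sigma$ to decrease, that is, $H$ to be convex.

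Polettini and Esposito \cite{PE} showed with a three-state example that convexity can fail arbitrarily close to a nonequilibrium steady state. Their concave transients are brief and need carefully chosen initial conditions. They gave numerical evidence that widely separated decay times are necessary, and suggested that, if these features were general, the principle would survive in practice. Maes, Neto\v{c}n\'y and Wynants \cite{maes1,maes2} studied the analogous question for the dynamical activity. They proved its eventual monotonicity under a sufficient condition, observed it numerically even when the condition fails, and left the explanation open.

Nonconvexity is also known far from the steady state for chains with detailed balance \cite{CDP}, and for degenerate Fokker--Planck equations \cite{arnold,achleitner}. More recently, Auconi and Ito related the instantaneous curvature $\ddot H$ to the steady entropy production \cite{auconi,AI}. To our knowledge, the total amount by which $\sigma$ can grow has not been determined. This amount is what decides whether the principle holds at least approximately.

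\subsection{Results and plan of the paper}

Let $f_i=p_i/p_i^*$ be the density, and let $F_{ij}=w_{ij}p_j^*$ for $i\ne j$ be the steady fluxes, with $F_{ii}=0$. To second order in $f-1$ the rate $\sigma$ equals
\be
\|f\|^2=\frac12\sum_{i,j}F_{ij}(f_i-f_j)^2 .
\ee
We define the \emph{revival factor} of a generator as
\be
R(W)=\sup_{t\ge0,\;p(0)\ne p^*}\frac{\|f(t)\|^2}{\|f(0)\|^2},
\ee
and we let $R_n$ be its supremum over all irreducible generators on $n$ states. The ratio does not change when $f-1$ is rescaled. Hence $R(W)$ is the largest growth of $\sigma$ found arbitrarily close to the steady state, and $R(W)=1$ exactly when $H$ is convex to second order. In these terms, Ref.~\cite{PE} proves that $R_3>1$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $n\ge2$
\be
\frac2n\Big\lfloor\frac{n^2}4\Big\rfloor\le R_n\le
\min\Big\{n-1,\ \frac n2+Cn^{4/5}\ln n\Big\}.
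\label{eq:main}
\ee
In particular, $R_n/n\to1/2$. For every positive initial distribution and all $t\ge0$,
\be
\sigma(t)\le R(W)\,\frac{\max_if_i(0)}{\min_if_i(0)}\;\sigma(0).
\label{eq:nonlinear}
\ee
Moreover, $R_n$ is also the largest revival factor of the dynamical activity near the steady state.
\end{theorem}

The upper bound makes no assumption on the rates, the affinities or the network. The next result shows that large revivals need not be exceptional. We write $D$ for the dynamical activity, whose definition is recalled in Sec.~\ref{activity}.

\begin{theorem}\label{late}
There is $c_0>0$ such that for every large $n$ there is a nonempty open set of generators with positive rates and the following properties. The slowest decay modes form a simple pair with eigenvalues $-\gamma\pm i\omega$. For every initial distribution outside an affine subspace of codimension two, every sufficiently late time window of length $2\pi/\omega$ contains

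(i) a time $t$ with $\sigma(t+\pi/2\omega)\ge c_0\,n\,\sigma(t)$;

(ii) an interval of length $c_0/\gamma$ on which $\ddot H<0$;

(iii) an interval of length $c_0/\gamma$ on which $\dot D>0$.
\end{theorem}

The last result concerns the role of time scales.

\begin{theorem}\label{scales}
(a) For $n=3$, $R(W)=1$ if the spectrum is not real, or if the ratio of the larger to the smaller decay rate is at most $5+2\sqrt6$. Every larger ratio occurs for some generator with $R(W)>1$.

(b) For every $n\ge6$ there is a generator with $R(W)>1$ whose nonzero eigenvalues all equal $-1$. As $n\to\infty$, it can be chosen with $R(W)\ge(1/4-o(1))\,n$.
\end{theorem}

The lower bound in Eq.~(\ref{eq:main}) is proved in Sec.~\ref{example} and the upper bounds in Sec.~\ref{theory}, with two technical estimates deferred to the appendices. Section~\ref{activity} treats the dynamical activity. Theorems~\ref{late} and \ref{scales} are proved in Secs.~\ref{longtime} and \ref{separation}. In Sec.~\ref{average} we show that a form of the minimum principle does hold on average.

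\subsection{\label{example}Extremal example}

Consider a ring on which state $j$ jumps to $j+1$ (modulo $n$) at rate $1/a_j$. This model was used in Ref.~\cite{maes2} to exhibit an initial increase of the dynamical activity. Its steady state is $p_j^*=Ja_j$, where $J=1/\sum_ja_j$ is the current. With $u_j=f_{j-1}-f_j$ we have
\be
a_j\dot f_j=u_j,\qquad \|f\|^2=\frac J2\sum_ju_j^2 .
\label{eq:ring}
\ee
Let $k=\lfloor n/2\rfloor$. We take $a_0=a_k=1$ and all other $a_j$ equal to a small number $\eta$. Initially, let $f$ interpolate linearly along both arcs between two values with $f_k-f_0=\Delta$. Then
\be
\sum_ju_j(0)^2=\Delta^2\Big(\frac1k+\frac1{n-k}\Big).
\ee

By Eq.~(\ref{eq:ring}), $f_j(t)$ is the mean initial density seen at time $t$ by a walker that starts at $j$ and steps backwards, with mean holding times $a_i$. Take $t=\sqrt\eta$. With probability tending to one as $\eta\to0$, the walker is then at the first slow state it has met. So $f(t)$ tends to a constant on each arc, and $\sum_ju_j(t)^2\to2\Delta^2$. The ratio tends to
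\be
\frac{2k(n-k)}n=\frac2n\Big\lfloor\frac{n^2}4\Big\rfloor ,
\ee
which proves the lower bound. The dynamics has compressed a gradient spread over $n$ links onto two, and $\sigma$ is quadratic in the gradient. By continuity, the same bound holds for generators with strictly positive rates.

No unidirectional ring does better. Indeed, $u$ obeys the master equation $\dot u_j=u_{j-1}/a_{j-1}-u_j/a_j$, so $s=\frac12\sum_j|u_j|$ cannot increase. Since $\sum_ju_j=0$, the positive and the negative entries each have total size $s$. Therefore $ns^2/\lfloor n^2/4\rfloor\le\sum_ju_j^2\le2s^2$ at all times. This argument is special to rings, because on other networks the gradient does not in general obey a master equation.

\section{\label{theory}Theory and results: Size of the violation}

\subsection{The Dirichlet form}

Stationarity reads $\sum_jF_{ij}=\sum_jF_{ji}$. The density obeys $\dot f=Lf$, with
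\be
p_i^*(Lf)_i=\sum_jF_{ij}(f_j-f_i).
\ee
Here $L$ is the backward generator of the time-reversed process, which jumps from $i$ to $j$ at rate $F_{ij}/p_i^*$. Below, ``the chain'' always means this process. Let $P_t=e^{tL}$, and let $P_t^\dagger$ be its adjoint for the scalar product $\langle f,g\rangle=\sum_ip_i^*f_ig_i$. Both have nonnegative entries and unit row sums. The Dirichlet form is
\be
\E(f,g)=-\langle Lf,g\rangle=\sum_{i,j}F_{ij}(f_i-f_j)\,g_i .
\ee
It is not symmetric in general, and $\E(f,f)=\|f\|^2$. By linearity, $\sqrt{R(W)}$ is the supremum over $t$ of the norm of $P_t$ on functions modulo constants, equipped with $\|\cdot\|$.

Using stationarity, the exact rate is
\be
\sigma=\E(f,\ln f)=\sum_{i,j}F_{ij}\Big[f_j\ln\frac{f_j}{f_i}-f_j+f_i\Big].
\ee
By Taylor's formula the bracket equals $(f_i-f_j)^2/2x$ for some $x$ between $f_i$ and $f_j$. Hence
\be
\frac{\|f\|^2}{\max_if_i}\le\sigma\le\frac{\|f\|^2}{\min_if_i}.
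\ee
Since $\min_if_i(t)$ does not decrease, Eq.~(\ref{eq:nonlinear}) follows.

To bound $R(W)$ we will cut $f$ into layers, and replace each layer by a function that cannot revive.

\subsection{Perturbations that never revive}

Let $A$ and $B$ be disjoint nonempty sets of states, and let $I$ be the possibly empty set of the remaining ones. The \emph{committor} $h$ is the function with $h=0$ on $A$, $h=1$ on $B$, and $Lh=0$ on $I$. Its value $h_i$ is the probability that the chain started at $i$ reaches $B$ before $A$.

\begin{lemma}\label{committor}
Every committor satisfies $\|P_th\|\le\|h\|$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\nu_i=-p_i^*(Lh)_i$. Since $0\le h\le1$, this vector is nonnegative on $B$ and nonpositive on $A$. It vanishes on $I$, and its entries sum to zero. Thus
\be
\|h\|^2=\sum_i\nu_ih_i=\sum_{i\in B}\nu_i=-\sum_{i\in A}\nu_i .
\label{eq:cap}
\ee
Because $L$ commutes with $P_t$,
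\be
\|P_th\|^2=-\langle P_tLh,P_th\rangle=\sum_i\nu_i\,(P_t^\dagger P_th)_i .
\ee
As $0\le P_t^\dagger P_th\le1$, this is at most $\sum_{i\in B}\nu_i$.
\end{proof}

\subsection{The cost of a committor}

The number $c=\|h\|^2$ is the capacity between $A$ and $B$. Under detailed balance, $h$ has the least norm among all functions with its boundary values. Without detailed balance this is false, and Gaudilli\`ere and Landim bounded the excess by a sector constant \cite{GL}, which can be of order $n^2$. We need a bound that is linear in the number of states. It is the source of the factor $1/2$ in Theorem~\ref{main}.

\begin{lemma}\label{capacity}
If $g=0$ on $A$ and $g=1$ on $B$, then
\be
\|h\|^2\le\frac{|I|+2}{2}\,\|g\|^2 .
\ee
\end{lemma}

\begin{proof}
Let $m_i=\sum_jF_{ij}$, and let $K_{ij}=F_{ij}/m_i$ be the jump probabilities of the chain. An \emph{excursion} is a path $x_0,\dots,x_\ell$ with $\ell\ge1$, whose endpoints lie in $A\cup B$ and whose other states lie in $I$. We give it the weight $F_{x_0x_1}K_{x_1x_2}\cdots K_{x_{\ell-1}x_\ell}$.

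The weighted numbers $y_i$ of visits to the states $i\in I$ solve
\be
y_i=\sum_{x\in A\cup B}F_{xi}+\sum_{x\in I}y_xK_{xi}.
\ee
By irreducibility the solution is unique, and by stationarity it is $y_i=m_i$. So the weighted number of steps $i\to j$ is $F_{ij}$, for every pair of states. The excursions from $A$ to $B$ have total weight $\sum_{i\in A}\sum_jF_{ij}h_j$, and those from $B$ to $A$ have total weight $\sum_{i\in B}\sum_jF_{ij}(1-h_j)$. By Eq.~(\ref{eq:cap}), both equal $c$.

We now erase loops \cite{lawler}. Keep the first step of an excursion, and then repeatedly keep the last departure from the state just reached. The result is a path with the same endpoints that leaves each state at most once. Let $\alpha_{ij}$ be the total weight of the excursions from $A$ to $B$ whose erased path contains the step $i\to j$. Define $\beta_{ij}$ likewise for excursions from $B$ to $A$. Summing the increments of $g$ along erased paths gives
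\be
2c=\sum_{i,j}(\alpha_{ij}-\beta_{ij})(g_j-g_i).
\ee
By the Cauchy--Schwarz inequality and $\alpha_{ij}\beta_{ij}\ge0$,
\be
4c^2\le2\|g\|^2\sum_iS_i,\qquad
S_i=\sum_{j:F_{ij}>0}\frac{\alpha_{ij}^2+\beta_{ij}^2}{F_{ij}} .
\label{eq:CS}
\ee
For $i\in A$ we have $\beta_{ij}=0$ and $\alpha_{ij}\le F_{ij}$. Hence $\sum_{i\in A}S_i\le\sum_{i\in A}\sum_j\alpha_{ij}=c$. In the same way, $\sum_{i\in B}S_i\le c$.

Now fix $i\in I$. Let $\mu_A$ and $\mu_B$ be the total weights of the excursions that visit $i$ and start in $A$ and in $B$, respectively. Start the chain at $i$ and stop it on reaching $A\cup B$. Let $q(j)$ be the probability that it stops in $B$ and that its last departure from $i$ leads to $j$. The Markov property at the first visit to $i$ gives
\begin{gather}
\alpha_{ij}\le\mu_Aq(j),\qquad F_{ij}\ge(\mu_A+\mu_B)\,q(j),\nonumber\\
\mu_A\sum_jq(j)\le c .
\end{gather}
The last inequality holds because its left side is the weight of the excursions from $A$ to $B$ that visit $i$. Therefore
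\be
\sum_j\frac{\alpha_{ij}^2}{F_{ij}}\le\frac{\mu_A^2}{\mu_A+\mu_B}\sum_jq(j)\le\frac{\mu_A}{\mu_A+\mu_B}\,c .
\ee
Exchanging $A$ and $B$ bounds the terms with $\beta$ by $c\mu_B/(\mu_A+\mu_B)$. So $S_i\le c$, and Eq.~(\ref{eq:CS}) becomes $4c^2\le2\|g\|^2(|I|+2)\,c$.
\end{proof}

The key point is that the two directions of crossing share a single budget at each intermediate state.

\subsection{Proof of the upper bound}

Two more estimates control the error made in replacing layers by committors. For a set of states $I$, let
\be
\|g\|_I^2=\frac12\sum_i\sum_{j\in I}F_{ij}(g_i-g_j)^2 .
\ee

\begin{lemma}\label{local}
If $\varphi$ vanishes outside $I$, then for all $g$
\be
|\E(\varphi,g)|\le2|I|\,\|\varphi\|\,\|g\|_I .
\ee
\end{lemma}

\begin{lemma}\label{smooth}
If $|\E(\varphi,g)|\le M\|g\|$ for all $g$, then for all $t\ge0$
\be
\|P_t\varphi\|\le(8+\ln n)\,M .
\ee
\end{lemma}

They are proved in Appendices~\ref{cycles} and \ref{resolvent}. Applied directly to $f$, they give only $R_n=O(n^2\ln^2n)$. We will apply them to a remainder made of pieces with small supports.

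Label the states so that $f_1\le\dots\le f_n$. Fix an integer $m\ge1$ and let $b=\lceil(n-1)/m\rceil$. Choose indices $1=k_0<k_1<\dots<k_b=n$ with $k_s-k_{s-1}\le m$. For $s=1,\dots,b$ put
\be
A_s=\{i\le k_{s-1}\},\qquad B_s=\{i\ge k_s\},
\ee
and let $I_s$ be the set of states in between. The sets $I_s$ are disjoint, $|I_s|\le m-1$, and
\be
\sum_s(|I_s|+2)=n-1+b .
\ee
Define the layers
\be
f^s_i=\min\big\{\max\{f_i,f_{k_{s-1}}\},f_{k_s}\big\}-f_{k_{s-1}} .
\ee
They add up to $f$ minus a constant. Their increments across any link have the same sign, so
\be
\sum_s\|f^s\|^2\le\|f\|^2 .
\label{eq:layers}
\ee

The layer $f^s$ equals $0$ on $A_s$ and $f_{k_s}-f_{k_{s-1}}$ on $B_s$. Let $h^s$ be the multiple of the committor of $(A_s,B_s)$ that has the same boundary values. Lemmas~\ref{committor} and \ref{capacity}, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:layers}) give
\begin{align}
\Big\|P_t\sum_sh^s\Big\|&\le\sum_s\sqrt{\frac{|I_s|+2}2}\;\|f^s\|\nonumber\\
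&\le\sqrt{\frac{n-1+b}2}\;\|f\| .
\label{eq:leading}
\end{align}

The difference $\varphi^s=f^s-h^s$ vanishes outside $I_s$. By Lemma~\ref{capacity},
\be
\|\varphi^s\|\le\Big(1+\sqrt{\tfrac{m+1}2}\Big)\|f^s\|\le2\sqrt m\,\|f^s\| .
\ee
Let $\varphi=\sum_s\varphi^s$. Since the $I_s$ are disjoint, $\sum_s\|g\|_{I_s}^2\le\|g\|^2$. Lemma~\ref{local} then yields
\begin{align}
|\E(\varphi,g)|&\le4(m-1)\sqrt m\sum_s\|f^s\|\,\|g\|_{I_s}\nonumber\\
&\le4(m-1)\sqrt m\,\|f\|\,\|g\| .
\end{align}
We bound $\|P_t\varphi\|$ by Lemma~\ref{smooth} and add Eq.~(\ref{eq:leading}). For every generator and every $m\ge1$, this gives
\be
\sqrt{R(W)}\le\sqrt{\frac{n-1+b}2}+4(m-1)\sqrt m\,(8+\ln n).
\ee
For $m=1$ we have $b=n-1$, and so $R(W)\le n-1$. For $m=\lceil n^{1/5}\rceil$ the first term has square $n/2+O(n^{4/5})$ and the second term is $O(n^{3/10}\ln n)$. Squaring the sum completes the proof of Eq.~(\ref{eq:main}).

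\subsection{Far from the steady state}

Some dependence on the initial distribution is unavoidable in Eq.~(\ref{eq:nonlinear}), even under detailed balance. Take three states in a line, with $w_{12}=w_{21}=w_{32}=1$ and $w_{23}=e^{-E}$. Then
\be
\sigma=(p_1-p_2)\ln\frac{p_1}{p_2}+(p_2-e^{-E}p_3)\ln\frac{e^Ep_2}{p_3}.
\ee
Starting from $p=(1/2,\,1/E,\,1/2-1/E)$ we have $\sigma(0)=O(\ln E)$ as $E\to\infty$. Trajectories with the single jump $1\to2$ already give $p_2(1)\ge e^{-2}/2$, so $\sigma(1)$ grows at least linearly in $E$. Thus the nonconvexity found under detailed balance in Ref.~\cite{CDP} can be arbitrarily large.

\section{Additional topics}

\subsection{\label{activity}Revivals of the dynamical activity}

The dynamical activity is the rate function for occupation times. It is given by \cite{maes2}
\be
D[p]=\sup_v\sum_{i,j}F_{ij}f_j\big(1-e^{v_i-v_j}\big).
\ee
The sum is concave in $v$. At $f=1$ its maximum is at $v=0$ and is nondegenerate modulo constants. By the implicit function theorem, $D$ is smooth near $p^*$. Writing $f=1+g$, expanding and using stationarity, we find $D=D_2(g)+O(g^3)$, where
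\be
D_2(g)=\max_v\big[\E(g,v)-\|v\|^2\big]=\frac14\max_{\|v\|=1}\E(g,v)^2 .
\label{eq:D2}
\ee
The pairing $\E$ is nondegenerate on functions modulo constants, so $2\sqrt{D_2}$ is the norm dual to $\|\cdot\|$. Moreover,
\be
\E(P_tg,v)=\E(g,P_t^\dagger v).
\ee
An operator and its adjoint have the same norm, and hence
\be
\sup_g\frac{D_2(P_tg)}{D_2(g)}=\sup_v\frac{\|P_t^\dagger v\|^2}{\|v\|^2}.
\ee
Now $P_t^\dagger$ propagates densities for the time-reversed generator $\overline W$, whose fluxes $F_{ji}$ define the same norm $\|\cdot\|$. The revival factor of the activity under $W$ is therefore $R(\overline W)$. This extends to finite times the relation between initial derivatives found in Ref.~\cite{PE}, and it completes the proof of Theorem~\ref{main}.

For the ring of Sec.~\ref{example}, $\E(g,v)=J\sum_jg_j(v_j-v_{j+1})$. Maximizing over the differences $v_j-v_{j+1}$, which sum to zero, gives
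\be
D_2(g)=\frac J2\sum_j(g_j-\bar g)^2,\qquad\bar g=\frac1n\sum_jg_j .
\label{eq:D2ring}
\ee

\subsection{\label{longtime}Long-time behavior}

To prove Theorem~\ref{late} we take the ring with $n=N+1$, $a_0=1$ and $a_1=\dots=a_N=1/N$. By Eq.~(\ref{eq:ring}), the characteristic polynomial of $L$ is proportional to
\be
\chi_N(\lambda)=(1+\lambda)(1+\lambda/N)^N-1,
\ee
and the eigenvectors are $\psi_j=(1+\lambda/N)^{-j}$ for $j=0,\dots,N$.

\emph{The slowest pair.} As $N\to\infty$, $\chi_N$ converges locally uniformly to $\chi(\lambda)=(1+\lambda)e^\lambda-1$. The zeros of $\chi$ are simple, because $\chi'$ vanishes only at $-2$, where $\chi\ne0$. The only real zero is $0$. There are infinitely many others, given by the branches of the Lambert function. Every zero obeys $|1+\lambda|=e^{-\re\lambda}$. It follows that the nonreal zeros have negative real part, that every half-plane $\re\lambda\ge-M$ contains finitely many, and that the real part determines a zero up to conjugation. Hence there is a unique slowest nonreal pair $\lambda_\infty,\bar\lambda_\infty$, with $\im\lambda_\infty>0$.

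Fix $M>-\re\lambda_\infty$ so that $\re\lambda\ge-M$ contains only this pair and $0$. For $N\ge2M$, any zero of $\chi_N$ in this half-plane satisfies
\be
|1+\lambda|\le(1-M/N)^{-N}\le4^M .
\ee
These zeros thus stay in a fixed compact set. By Hurwitz's theorem, for large $N$ the slowest decay modes of $L$ form a simple pair $\lambda_N=-\gamma+i\omega$ and $\bar\lambda_N$, with $\lambda_N\to\lambda_\infty$.

\emph{Motion along the pair.} Consider $g=\re(z\psi)$, where $\psi$ belongs to $\lambda_N$ and $\dot z=\lambda_Nz$. Equation~(\ref{eq:ring}) gives
\be
\frac2J\|g\|^2=[\re(\lambda_Nz)]^2+\frac1{N^2}\sum_{j=1}^N[\re(\lambda_Nz\psi_j)]^2 .
\ee
The $\psi_j$ are bounded uniformly in $N$, so the second term and its time derivative are $O(|z|^2/N)$. Choose the phase of $z$ so that the first term vanishes. A time $\pi/2\omega$ later, that term equals $e^{-\pi\gamma/\omega}|\lambda_Nz|^2$. In between, $\|g\|^2$ has therefore grown by at least a fixed multiple of $N$. We also see that, as $N\to\infty$,
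\be
\frac2J\frac d{dt}\|g\|^2\to2\,\re(\lambda_\infty z)\,\re(\lambda_\infty^2z).
\label{eq:lim1}
\ee

For the activity, let $y(s)=\re(ze^{\lambda_\infty s})$. The sum in Eq.~(\ref{eq:D2ring}) and its time derivative become Riemann sums. We find that $2\dot D_2/(JN)$ tends to the derivative at $\tau=0$ of
\be
\int_{\tau-1}^\tau y^2\,ds-\Big(\int_{\tau-1}^\tau y\,ds\Big)^2 .
\ee
This derivative is
\be
[y(0)-y(-1)]\Big[y(0)+y(-1)-2\int_{-1}^0y\,ds\Big].
\ee
Since $e^{-\lambda_\infty}=1+\lambda_\infty$, we have $y(-1)=\re[(1+\lambda_\infty)z]$, and the integral equals $-\re z$. Hence
\be
\frac{2\dot D_2}{JN}\to-\re(\lambda_\infty z)\,\re[(4+\lambda_\infty)z].
\label{eq:lim2}
\ee

Because $\lambda_\infty$ is not real, each of the limits (\ref{eq:lim1}) and (\ref{eq:lim2}) is a product of two independent real linear forms in $z$. Each is thus positive on an open arc of phases. For all large $N$, the derivatives of $\|g\|^2$ and of $D_2$ are strictly positive on fixed smaller closed arcs. The phase advances at speed $\omega$, and $\omega/\gamma$ converges. So each arc lasts at least a fixed multiple of $1/\gamma$.

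\emph{Generic generators and initial conditions.} For fixed $N$, the simple pair, its eigenvector and the above quadratic forms depend continuously on the rates. The strict inequalities therefore persist for all nearby generators, and these include an open set with positive rates. For any such generator and any initial distribution,
\be
f(t)=1+\re\big(z_0e^{(-\gamma+i\omega)t}\psi\big)+o(e^{-\gamma t}),
\ee
and $z_0=0$ only on an affine subspace of codimension two. The functions $\sigma$, $\dot\sigma$ and $\dot D$ are smooth near $f=1$. They agree with the quadratic forms studied above up to $o(e^{-2\gamma t})$. When $z_0\ne0$ this error is negligible at the phases considered, since $\|\re(z\psi)\|^2$ is positive definite in $z$ and the two derivatives are strictly positive on their arcs. Each window of length $2\pi/\omega$ contains a full copy of each arc, because the forms are even in $z$. This proves (i)--(iii).

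The conditional theorem of Ref.~\cite{maes2} is not affected. What Theorem~\ref{late} shows is that its conclusion can fail when its hypothesis is dropped.

\subsection{\label{separation}Time-scale separation}

\emph{Three states.} Functions of zero mean form a plane. In a suitable basis of this plane, orthonormal for $\langle\cdot,\cdot\rangle$,
\be
-L=\begin{pmatrix}s_1&\xi\\-\xi&s_2\end{pmatrix},\qquad s_1,s_2>0 .
\ee
For a function with coordinates $(x,y)$ we have $\|f\|^2=s_1x^2+s_2y^2$, and
\be
-\frac12\frac d{dt}\|f\|^2=s_1^2x^2+s_2^2y^2+\xi(s_1-s_2)\,xy .
\ee
So $R(W)>1$ if and only if
\be
\xi^2(s_1-s_2)^2>4s_1^2s_2^2 .
\label{eq:crit}
\ee
This criterion is equivalent to the determinant condition of Ref.~\cite{PE}. What must be added is the constraint that the rates are nonnegative. It enters through the sector inequality (\ref{eq:sector}) of Appendix~\ref{cycles}. Applied to the vector $(\sqrt{s_2},i\sqrt{s_1})$, that inequality gives
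\be
\xi^2\le s_1s_2/3 .
\label{eq:xi}
\ee

Let $T=s_1+s_2$ and $Z=s_1s_2+\xi^2$ be the sum and the product of the two nonzero eigenvalues of $-L$. Equations~(\ref{eq:crit}) and (\ref{eq:xi}) imply $(s_1-s_2)^2>12s_1s_2$, and hence
\be
T^2>16s_1s_2\ge12Z .
\ee
The eigenvalues are then real. Their ratio $\rho\ge1$ obeys $\rho+1/\rho>10$, that is, $\rho>5+2\sqrt6$.

On a unidirectional ring, $v_j=e^{2\pi ij/3}$ saturates the sector inequality, so Eq.~(\ref{eq:xi}) is an equality. In that case $R(W)>1$ is equivalent to $T^2>12Z$. For rates $(1,1,r)$ we have $T^2/Z=(2+r)^2/(1+2r)$, which takes every value above $12$. This proves Theorem~\ref{scales}(a). It also explains why the numerical search in Ref.~\cite{PE} found no three-state counterexample with complex spectrum.

\emph{A single decay time.} We use the ``winning streak'' chain \cite{LP} on the states $0,\dots,N$, with $n=N+1$. Each state $j<N$ jumps to $j+1$ at rate $1-\epsilon$, and each state $j>0$ jumps to $0$ at rate $\epsilon$. The stochastic matrix $1+W$ resets to $0$ with probability $\epsilon$, and otherwise sends $j$ to $\min\{j+1,N\}$. After $N$ steps the outcome does not depend on the starting point. So $(1+W)^N$ has rank one, and every nonzero eigenvalue of $W$ equals $-1$.

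The steady state is $p_j^*=\epsilon(1-\epsilon)^j$ for $j<N$, and $p_N^*=(1-\epsilon)^N$. Put $f_{-1}=f_N$ and $u_j=f_{j-1}-f_j$. As $\epsilon\to0$ at fixed $N$, we have $2\|f\|^2/\epsilon\to\sum_{j=0}^Nu_j^2$, and $L$ converges to the generator of
\be
\dot f_j=u_j\quad(j<N),\qquad\dot f_N=0 .
\ee
It suffices to find revivals for this limit. Here
\be
\frac12\frac d{dt}\sum_{j=0}^Nu_j^2=\sum_{j=1}^Nu_{j-1}u_j-\sum_{j=0}^{N-1}u_j^2 .
\ee
For $N\ge5$ take $u=(0,\dots,0,-2,-3,-2,-1,1,7)$. This is admissible because its entries sum to zero. The right side is $20-19>0$, so $R(W)>1$ for small $\epsilon$.

For a large revival, start from the perturbation $f_j=\min\{j+1,N-j\}$, for which $\sum_ju_j^2\le n$. Let $Y$ be a Poisson variable of mean $N/2$. At time $t=N/2$, $u_N=f_{N-1}$ is the mean of the initial value $f_{N-1-Y}$, read as zero when $Y\ge N$. That value is at least $N/2-|Y-N/2|$. Thus $u_N\ge N/2-\sqrt{N/2}$, and the ratio is at least $(N/2-\sqrt{N/2})^2/n$. This proves Theorem~\ref{scales}(b).

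\subsection{\label{average}A minimum principle on average}

Let $v^1,\dots,v^{n-1}$ be functions of zero mean that are orthonormal for the Euclidean norm $\|\cdot\|$. Then for every generator and all $t\ge0$,
\be
\sum_a\|P_tv^a\|^2\le n-1 ,
\label{eq:trace}
\ee
with equality at $t=0$. Consequently, if the initial perturbation is drawn isotropically in this norm, the mean of $\sigma$ never exceeds its initial value, to second order.

To prove this, note that $d(i,j)=\sum_a(v_i^a-v_j^a)^2$ is the effective resistance in the network with conductances $(F_{ij}+F_{ji})/2$. Effective resistance obeys the triangle inequality \cite{klein}. Also, $\sum_{i,j}F_{ij}d(i,j)=2(n-1)$ by orthonormality. Run two conditionally independent copies $X,X'$ of the chain from a common point drawn from $p^*$. The mean of $d(X_t,X_t')$ is
\be
\phi(t)=2\sum_a\big[\langle v^a,v^a\rangle-\langle P_tv^a,P_tv^a\rangle\big],
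\ee
so that $\dot\phi=4\sum_a\|P_tv^a\|^2$. A jump of either copy from $i$ to $j$ increases their distance by at most $d(i,j)$. Each copy is stationary, and hence $\dot\phi\le2\sum_{i,j}F_{ij}d(i,j)=4(n-1)$. This is Eq.~(\ref{eq:trace}).

There is no conflict with Theorem~\ref{late}, which compares late times with one another.

\section{Conclusions and perspectives}

Near a nonequilibrium steady state, the minimum principle for the nonadiabatic entropy production can fail by a factor asymptotic to half the number of states, and by no more. The same is true of the dynamical activity. The brevity, fine tuning and time-scale separation seen in three-state examples do not extend to larger systems. What remains true for every generator is the approximate principle (\ref{eq:nonlinear}), the absence of revivals for committors, and the averaged principle (\ref{eq:trace}).

We have not determined $R_n$ exactly at finite $n$. We expect it to equal the value $2\lfloor n^2/4\rfloor/n$ found for rings. It also remains open whether four or five states allow nonconvexity with a single decay time, and what the optimal revival factor is when the cycle affinities are bounded.

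\appendix

\section{\label{cycles}Cycle estimates}

Because inflow and outflow balance at each state, $F$ is a sum of unit flows around simple directed cycles, with positive weights. The forms $\E$, $\|\cdot\|^2$ and $\|\cdot\|_I^2$ split accordingly. Number the states of one cycle consecutively modulo its length $\ell\le n$. Its contribution to $\E(\varphi,g)$, apart from the weight, is
\be
\sum_k(\varphi_k-\varphi_{k+1})\,g_k=\sum_k\varphi_k\,(g_k-g_{k-1}).
\label{eq:cycle}
\ee

\emph{Proof of Lemma~\ref{local}.} Let $G=\sum_k(\varphi_k-\varphi_{k+1})^2$. If the cycle leaves $I$, each of its states is at most $|I|$ steps away from a zero of $\varphi$, so $\varphi_k^2\le|I|G$. If the cycle lies in $I$, we subtract from $\varphi$ its value at one state of the cycle. This leaves Eq.~(\ref{eq:cycle}) unchanged and gives the same bound. In both cases only $k\in I$ contribute to the right side of Eq.~(\ref{eq:cycle}), and $\sum_k\varphi_k^2\le|I|^2G$. The modulus of that expression is thus at most
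\be
|I|\,G^{1/2}\Big[\sum_{k\in I}(g_k-g_{k-1})^2\Big]^{1/2}.
\ee
The weighted sums over cycles of $G$ and of the bracket are $2\|\varphi\|^2$ and $2\|g\|_I^2$. The Cauchy--Schwarz inequality concludes the proof.\qed

\emph{Sector inequality.} Extend $\E$ and $\langle\cdot,\cdot\rangle$ to complex functions, conjugating the second argument. Then $\re\E(v,v)=\|\re v\|^2+\|\im v\|^2$, which we denote by $\|v\|^2$. On a cycle the form is diagonal in the Fourier basis, with eigenvalues $1-e^{i\theta}$, $\theta\in2\pi\mathbb Z/\ell$. These satisfy $|\sin\theta|\le\cot(\pi/\ell)(1-\cos\theta)$. Summing over cycles gives
\be
|\im\E(v,v)|\le\cot(\pi/n)\,\|v\|^2 .
\label{eq:sector}
\ee
This inequality is known. It goes back to Dmitriev and Dynkin for eigenvalues \cite{DD}, and a refinement involving affinities is given in Ref.~\cite{OIK}.

\section{\label{resolvent}Resolvent estimate}

We prove Lemma~\ref{smooth} by the standard contour method for sectorial forms \cite{tanabe}, keeping track of the opening angle. We may work on functions of zero mean. Taking $g=\varphi$ in the hypothesis gives $\|\varphi\|\le M$, so we can assume $t>0$. The hypothesis extends to complex $g$ with the same constant.

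Let $\delta=\pi/2n$ and $|\arg z|\le\pi/2+\delta$. Choose $\theta\in\{0,\pm\delta\}$ with $\re(e^{-i\theta}z)\ge0$. By Eq.~(\ref{eq:sector}), and since $\cos\delta-\sin\delta\cot2\delta=1/(2\cos\delta)\ge1/2$, every $v$ satisfies
\be
\re\big[e^{-i\theta}\langle(z-L)v,v\rangle\big]\ge\tfrac12\|v\|^2 .
\ee
Hence $z-L$ is invertible. For $v_z=(z-L)^{-1}L\varphi$ we get
\be
\tfrac12\|v_z\|^2\le|\E(\varphi,v_z)|\le M\|v_z\|,
\ee
so that $\|v_z\|\le2M$.

Let $\Gamma$ consist of the arc $|z|=1/t$, $|\arg z|\le\pi/2+\delta$, and of the two rays from its endpoints to infinity, oriented upwards. The origin and the spectrum of $L$ lie to its left. Using $(z-L)^{-1}\varphi=(\varphi+v_z)/z$ in the Laplace inversion formula gives
\be
P_t\varphi=\varphi+\frac1{2\pi i}\int_\Gamma e^{zt}\,v_z\,\frac{dz}z .
\ee
Since $\sin\delta\ge1/n$,
\begin{align}
\frac1{2\pi}\int_\Gamma|e^{zt}|\frac{|dz|}{|z|}
&\le e+\frac1\pi\int_1^\infty e^{-s/n}\frac{ds}s\nonumber\\
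&\le e+\frac{1+\ln n}\pi .
\end{align}
Therefore
\be
\|P_t\varphi\|\le\Big[1+2e+\frac2\pi(1+\ln n)\Big]M\le(8+\ln n)\,M ,
\ee
as claimed.

\end{document}
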